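\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\no}[1]{{:}#1{:}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}
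\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\htt}{ht}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Hom}{Hom}

\title{Characters of irreducible highest weight modules over\\ toroidal Lie algebras and current Kac-Moody algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\fg$ be a symmetrizable Kac-Moody algebra and $A$ any commutative algebra. We express the character of every irreducible highest weight $\fg\otimes A$-module with finite-dimensional weight spaces through characters for explicit subalgebras of $\fg$. This reduces the character problem for toroidal Lie algebras to the finite-dimensional and affine cases. The formula comes from a free field realization, which applies to any graded Lie algebra with finite-dimensional components and a nilpotent ideal.
\end{abstract}

\tableofcontents

\section*{Introduction}
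\addcontentsline{toc}{section}{Introduction}

Highest weight modules over a current algebra $\fg\otimes A$ were studied for $A=\C[t,t^{-1}]$ by H.\,P.\,Jakobsen and V.\,Kac \cite{JK} and by V.\,Chari \cite{Chari}. When $\fg$ is affine and $A$ is a ring of Laurent polynomials, they are modules over a toroidal Lie algebra. The Verma modules have infinite-dimensional weight spaces. Nevertheless, by the work of S.\,Berman, Y.\,Billig and K.\,Zhao (\cite{BeBi}, \cite{BZ}), the irreducible quotient has finite-dimensional weight spaces if the highest weight is exponential-polynomial. This leaves the problem of finding their dimensions.

The integrable modules of this kind are tensor products of evaluation modules (\cite{Chari}, \cite{Rao}). Beyond these, B.\,Wilson found the characters for $\fg=\mathfrak{sl}(2,\C)$ and $A=\C[t,t^{-1}]$ in \cite{W1}, and a reducibility criterion for Verma modules over $\fg\otimes\C[t]/(t^n)$ in \cite{W2}. The strongest result we know is due to M.\,Chaffe and L.\,Topley \cite{CT}, following \cite{MS} and \cite{Chaffe}. It determines the composition multiplicities of Verma modules over $\fg\otimes\C[t]/(t^n)$ for finite-dimensional semisimple $\fg$. Its proof moves a centralizer to a standard Levi subalgebra and then applies parabolic induction. It uses that the ideals of $\C[t]/(t^n)$ form a chain, which fails in several variables. It also uses that every centralizer is conjugate to a standard Levi subalgebra, which fails for affine $\fg$. To our knowledge, no general character formula was available in either situation.

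We give one formula for all symmetrizable $\fg$ and all $A$. The tool is the geometric realization of V.\,Futorny, L.\,K\v{r}i\v{z}ka and P.\,Somberg \cite{FKS}, in which a Lie algebra acts on a Fock space tensored with a module over a parabolic subalgebra, by operators read off from $e^{-\ad(u)}a$. We replace the parabolic subalgebra by the stabilizer of the highest weight restricted to an ideal. The ideal then acts by the coordinate functions, and this forces the resulting module to be irreducible.

Several ingredients have older sources. The realization on a formal homogeneous space goes back to Guillemin, Sternberg and Blattner (see \cite{Bl}, \cite{Dr}). The removal of the normal ordering anomaly by Shapiro's lemma is an idea of Feigin and Frenkel (\cite{FF}, \cite{Fr}; see also \cite{Vor}). The induction along a nilpotent ideal follows the Mackey theory of Duflo \cite{Du} for finite-dimensional algebraic groups.

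Section \ref{s1} describes highest weights as $2$-cocycles, and Section \ref{s2} sets up the Fock modules. Section \ref{s3} contains the realization and the reduction along a nilpotent ideal. In Section \ref{s4} we turn to current algebras. We end with closed formulas for the currents of $\widehat{\mathfrak{sl}}(2,\C)$ and of the Virasoro algebra.

The main results are the reduction in Theorem \ref{thm:reduction} and the character formula in Theorem \ref{thm:character}. For finite-dimensional $\fg$, and for toroidal Lie algebras, the characters left in this formula are those of ordinary highest weight modules over reductive and affine Lie algebras (Corollaries \ref{cor:finite} and \ref{cor:toroidal}). They are given by Kazhdan-Lusztig theory unless an affine factor is at its critical level. In that case, and for indefinite $\fg$, we claim only the reduction to a subalgebra of $\fg$. Theorem \ref{thm:domain} treats highest weights with infinite-dimensional weight spaces when $A$ is a domain.

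All vector spaces are complex, $A$ is commutative, associative and unital, and $\N=\{1,2,\dots\}$.

\section{Graded Lie algebras and cocycles}\label{s1}

We fix an abelian group $\Gamma$ and a homomorphism $\htt\colon\Gamma\to\Z$, called the height. Graded means $\Gamma$-graded. For a graded space $Y$, let $Y_+$ and $Y_-$ be the spans of the homogeneous vectors of positive and of negative height. We write $Y^*$ for the graded dual and $\ch Y=\sum_\gamma\dim Y_\gamma\,e^\gamma$. The space $Y$ is of \emph{finite type} if the vectors of each given height span a finite-dimensional space. A graded Lie algebra is always assumed to satisfy $\fa=\fa_-\oplus\fa_0\oplus\fa_+$.

\begin{definition}
A \emph{graded cocycle} on $\fa$ is a $2$-cocycle $\omega$ with values in $\C$ such that $\omega(\fa_\gamma,\fa_\delta)=0$ unless $\gamma=-\delta\neq0$. An \emph{$\omega$-module} is a graded space $N$ with $N_+=0$, together with a degree preserving linear map $\rho$ from $\fa$ to operators on $N$ such that
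\[
 [\rho(a),\rho(b)]=\rho([a,b])+\omega(a,b).
\]
It is a \emph{highest weight} $\omega$-module if it is generated by a vector of degree $0$ killed by $\fa_0\oplus\fa_+$.
\end{definition}

Submodules are understood to be graded. By the Poincar\'e-Birkhoff-Witt theorem there is a unique irreducible highest weight $\omega$-module $L(\fa,\omega)$. A nonzero highest weight $\omega$-module is irreducible if and only if $\fa_+$ kills no nonzero vector of negative height. Consequently $L(\fa,\omega)$ is a tensor product if $\fa$ is a direct sum of graded ideals orthogonal for $\omega$. Moreover,
\begin{equation}\label{eq:quot}
 L(\fa,\omega)=L(\fa/\fj,\omega)\quad\text{if $\fj$ is a graded ideal with $\omega(\fj,\fa)=0$.}
\end{equation}

Ordinary highest weights fit in as follows. Let $\lambda$ be a character of $\fa_0$, extended by zero to $\fa$, and put $\omega_\lambda(a,b)=\lambda([a,b])$. If $\rho$ is the irreducible representation of highest weight $\lambda$, then $\rho-\lambda$ is $L(\fa,\omega_\lambda)$.

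For a graded subspace $X\subset\fa$ let $X^\perp=\{a\in\fa;\ \omega(a,X)=0\}$. It contains $\fa_0$. If $X$ is an ideal, the cocycle identity shows that $X^\perp$ is a subalgebra.

Let $E=E_-\oplus E_+$ be an ordinary graded $\fa$-module of finite type, with projections $P_\pm$ onto $E_\pm$. The formula
\begin{equation}\label{eq:tate}
 \tau_E(a,b)=\tr(P_+aP_-bP_+)-\tr(P_+bP_-aP_+)
\end{equation}
involves only operators of finite rank and defines a graded cocycle. It is the pullback of the standard cocycle on infinite matrices \cite{KP}.

\begin{lemma}\label{lem:tate}
\begin{enumerate}
\item[1)] The cocycle $\tau_E$ is additive in short exact sequences, and $\tau_{E^*}=\tau_E$.
\item[2)] If $\dim E<\infty$, then $\tau_E(a,b)=\tr(P_+[a,b]P_+)$.
\item[3)] Let $\fn$ be a nilpotent graded ideal of $\fa$ and $\fs$ a graded subalgebra. If $E$ is a subquotient of the $\fs$-module $\fa$, then $\tau_E(\fn\cap\fs,\fs)=0$.
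\end{enumerate}
\end{lemma}

\begin{proof}
Graded maps commute with $P_\pm$, which gives additivity. Passing to $E^*$ replaces each operator by minus its transpose and exchanges $P_+$ and $P_-$, and this leaves \eqref{eq:tate} unchanged. Part 2) follows from $\tr[P_+aP_+,P_+bP_+]=0$. For 3), the ideals $\fa\supset\fn\supset[\fn,\fn]\supset\dots$ induce a finite filtration of $E$, and $\fn\cap\fs$ acts by zero on its quotients.
\end{proof}

\section{Fock modules and normal ordering}\label{s2}

\subsection{Formal functions and vector fields}

Let $E=E_-\oplus E_+$ be a graded space of finite type. Choose a homogeneous basis $\{b_i\}$, indexed by nonzero integers so that $i$ and $\htt b_i$ have the same sign. Let $x_i$ be the coordinate functions and $\partial_i$ the partial derivatives, so that $\deg\partial_i=\deg b_i=-\deg x_i$. The \emph{length} of a monomial in the $x_i$ is its number of factors.

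For a graded space $Y$ of finite type, let $\cO(Y)$ be the graded space whose component of degree $\gamma$ consists of all formal sums
\[
 \sum_M M\otimes y_M,\qquad y_M\in Y_{\gamma-\deg M},
\]
over the monomials $M$. We put $\cO=\cO(\C)$ and write $f(0)$ for the constant term of $f$. A monomial has finitely many factorizations. Hence $\cO$ is an algebra, and every degree preserving bilinear map extends $\cO$-bilinearly to these spaces.

Let $\cV$ be the span of the homogeneous formal vector fields $\xi=\sum_i\xi_i\partial_i$ with $\xi_i\in\cO$. As a space it is $\cO(E)$. It is a Lie algebra and acts on each $\cO(Y)$.

\subsection{The action on the Fock module}

Let $F(E)$ be the module over the Weyl algebra of the $x_i$ and $\partial_i$ generated by a vacuum vector $1$, which is killed by all the generators of positive height. As a graded space,
\[
 F(E)\simeq S\big((E\oplus E^*)_-\big).
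\]
For $\xi\in\cV$ we set
\[
 \no{\xi}=\sum_{i>0}\xi_i\,\partial_i+\sum_{i<0}\partial_i\circ\xi_i .
\]

Let $N$ be an $\omega$-module over a graded Lie algebra $\fs$ of finite type. Consider the terms $M$, $\no{M\partial_i}$ and $M\otimes s$ of a fixed degree, where $s$ runs over a homogeneous basis of $\fs$. Only finitely many of them act nontrivially on the vectors of height at least $-n$ in $F(E)\otimes N$. Indeed, the factors of positive height may be applied first, so the sum of their heights is at most $n$, and this bounds the heights of the other factors.

Therefore all $f\in\cO$, $\no{\xi}$ and $\sigma\in\cO(\fs)$ act on $F(E)\otimes N$. The action of $\cO$ on $F(E)$ is faithful. To see this, choose a monomial of $f$ whose part of positive height is shortest, and apply $f$ to the monomial in the $\partial_i$ dual to that part.

\begin{lemma}\label{lem:wick}
Let $f\in\cO$, $\xi,\eta\in\cV$ and $\sigma,\sigma'\in\cO(\fs)$. As operators on $F(E)\otimes N$,
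\begin{gather*}
 [\no{\xi},f]=\xi(f),\qquad [\no{\xi},\sigma]=\xi(\sigma),\qquad f\,\no{\xi}-\no{f\xi}\in\cO,\\
 \sigma\sigma'-\sigma'\sigma=[\sigma,\sigma']+\omega(\sigma,\sigma'),\qquad
 [\no{\xi},\no{\eta}]=\no{[\xi,\eta]}+\kappa(\xi,\eta),
\end{gather*}
where
\begin{equation}\label{eq:kappa}
 \kappa(\xi,\eta)=\sum_{i<0<j}\big(\partial_i(\eta_j)\,\partial_j(\xi_i)-\partial_i(\xi_j)\,\partial_j(\eta_i)\big)\in\cO .
\end{equation}
\end{lemma}

\begin{proof}
We may take all elements homogeneous. A given monomial occurs in $\partial_i(\eta_j)$ for only one value of $\htt b_j-\htt b_i$, and hence for finitely many pairs $i<0<j$. So \eqref{eq:kappa} is well defined.

On a given vector, both sides of each identity depend on only finitely many terms of the arguments. It is therefore enough to treat finite sums. Then $\no{\xi}=\xi+D(\xi)$, where $D(\xi)=\sum_{i<0}\partial_i(\xi_i)$. This gives the first two identities and $f\no{\xi}-\no{f\xi}=-\sum_{i<0}\xi_i\partial_i(f)$. The fourth identity is the definition of an $\omega$-module. Finally,
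\[
 \xi(D\eta)-\eta(D\xi)-D[\xi,\eta]=\sum_{i<0}\sum_j\big(\partial_i(\eta_j)\,\partial_j(\xi_i)-\partial_i(\xi_j)\,\partial_j(\eta_i)\big),
\]
and the terms with $j<0$ cancel.
\end{proof}

\section{Free field realizations of irreducible modules}\label{s3}

In this section $\fa$ is a graded Lie algebra of finite type and $\omega$ is a graded cocycle on $\fa$.

\subsection{A geometric realization of graded Lie algebras}

Let $\fs\supset\fa_0$ be a graded subalgebra. We identify the $\fs$-module $E=\fa/\fs$ with a graded complement of $\fs$, which need not be a subalgebra. Let $\widehat\fa=\fa\oplus\C c$ be the central extension defined by $\omega$, and let $\widehat\fs=\fs\oplus\C c$. Put
\[
 u=\sum_i x_i\otimes b_i\in\cO(\widehat\fa).
\]
For $a\in\cO(\widehat\fa)$ define $\xi_a\in\cV$ and $\sigma_a\in\cO(\widehat\fs)$ by
\begin{equation}\label{eq:real}
 e^{-\ad(u)}a=\frac{1-e^{-\ad(u)}}{\ad(u)}\,\xi_a(u)+\sigma_a .
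\end{equation}
Up to terms which increase the length of monomials, this is the decomposition $\widehat\fa=E\oplus\widehat\fs$. Hence
\begin{equation}\label{eq:bij}
 a\mapsto(\xi_a,\sigma_a)\quad\text{is an $\cO$-linear bijection}\quad \cO(\widehat\fa)\to\cV\oplus\cO(\widehat\fs).
\end{equation}
The coefficient of a monomial $M$ in $(\xi_a,\sigma_a)$ depends only on the coefficients of $a$ at the divisors of $M$. For the natural parabolic subalgebra of an affine algebra, \eqref{eq:real} is the formula of \cite{FKS}.

\begin{lemma}\label{lem:classical}
The map $a\mapsto-\xi_a+\sigma_a$ is a homomorphism of Lie algebras $\widehat\fa\to\cV\ltimes\cO(\widehat\fs)$.
\end{lemma}

\begin{proof}
The automorphism $e^{-\ad(u)}$ of $\cV\ltimes\cO(\widehat\fa)$ sends $\xi\in\cV$ to $\xi+\frac{1-e^{-\ad(u)}}{\ad(u)}\xi(u)$. Thus $\xi_a$ is the unique vector field for which $e^{-\ad(u)}(a-\xi_a)$ lies in the subalgebra $\cV\ltimes\cO(\widehat\fs)$, and this element equals $-\xi_a+\sigma_a$. For $a,b\in\widehat\fa$ we have $[a-\xi_a,b-\xi_b]=[a,b]+[\xi_a,\xi_b]$. Uniqueness gives $\xi_{[a,b]}=-[\xi_a,\xi_b]$, and the claim follows.
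\end{proof}

After normal ordering, this homomorphism needs a correction by functions and a shift of the cocycle on $\fs$.

\begin{theorem}\label{thm:real}
Let $\fj\subset\fs$ be a graded ideal of $\fa$. There is a degree preserving linear map $\psi\colon\fa\to\cO$, with $\psi(\fj)=0$ and $\psi(s)(0)=0$ for $s\in\fs$, which has the following property. For every $(\omega+\tau_E)$-module $N$ over $\fs$, the operators
\begin{equation}\label{eq:pi}
 \pi(a)=-\no{\xi_a}+\sigma_a+\psi(a),\qquad a\in\fa,
\end{equation}
with $c$ acting as $1$, make $F(E)\otimes N$ an $\omega$-module over $\fa$.
\end{theorem}

\begin{proof}
Put $\pi_0(a)=-\no{\xi_a}+\sigma_a$, and extend $\tau_E$ by zero on $c$. Lemmas \ref{lem:wick} and \ref{lem:classical} give
\[
 [\pi_0(a),\pi_0(b)]=\pi_0([a,b])+\omega(a,b)+\Theta(a,b),\qquad
 \Theta(a,b)=\kappa(\xi_a,\xi_b)+\tau_E(\sigma_a,\sigma_b)\in\cO .
\]
Let $\fa$ act on $\cO$ by $a\cdot f=-\xi_a(f)$. The Jacobi identity on $F(E)\otimes N$, for any $N\neq0$, shows that $\Theta$ is a $2$-cocycle with values in $\cO$.

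For $y\in\fj$ we have $e^{-\ad(u)}y\in\cO(\fj\oplus\C c)$, and so
\begin{equation}\label{eq:ideal}
 \xi_y=0,\qquad\sigma_y=e^{-\ad(u)}y .
\end{equation}
Since $\fj$ acts by zero on $E$, we get $\Theta(\fj,\fa)=0$. Thus $\Theta$ is a cocycle on $\fa/\fj$.

For $s\in\fs$, the terms of length at most one in \eqref{eq:real} show that $\sigma_s(0)=s$, that $\xi_s(0)=0$, and that the linear part of $\xi_s$ is $\sum s_{ji}x_i\partial_j$, where $(s_{ji})$ is the matrix of $s$ on $E$. Comparing \eqref{eq:kappa} with \eqref{eq:tate}, we find $\kappa(\xi_s,\xi_t)(0)=-\tau_E(s,t)$. Hence
\begin{equation}\label{eq:vanish}
 \Theta(s,t)(0)=0\qquad\text{for } s,t\in\fs .
\end{equation}

Let $\widehat\cO=\prod_\gamma\cO_\gamma$ be the space of all formal series in the $x_i$. Evaluation at $0$ induces a homomorphism of $\fa/\fj$-modules
\[
 \widehat\cO\to\Hom_{U(\fs/\fj)}(U(\fa/\fj),\C).
\]
It is bijective by the Poincar\'e-Birkhoff-Witt theorem, because $\xi_{b_i}(0)=\partial_i$. By Shapiro's lemma (see \cite{Fu}), restriction followed by evaluation at $0$ is an isomorphism
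\[
 H^k(\fa/\fj,\widehat\cO)\to H^k(\fs/\fj,\C)
\]
for every $k$. For $k=2$, this and \eqref{eq:vanish} give a cochain $\psi$ on $\fa/\fj$ with $\Theta=-\mathrm d\psi$. By \eqref{eq:vanish} again, $s\mapsto\psi(s)(0)$ is a $1$-cocycle on $\fs/\fj$. Using the case $k=1$, we subtract a $1$-cocycle from $\psi$ to make it zero. Finally, we replace $\psi$ by its degree preserving component, which has the same properties. Then $\pi=\pi_0+\psi$ satisfies the required relations.
\end{proof}

\subsection{Reduction along a nilpotent ideal}

Let $\fn$ be a nilpotent graded ideal of $\fa$. We put
\begin{equation}\label{eq:data}
 \fr=\fn^\perp,\qquad \fl=\fr/(\fr\cap\fn),\qquad W=\fa/\fr\ \oplus\ \big(\fa/(\fr+\fn)\big)^* .
\end{equation}
Then $W=W_-\oplus W_+$ is a graded $\fr$-module. Both $\omega$ and $\tau_W$ descend from $\fr$ to $\fl$, the latter by Lemma \ref{lem:tate}.

\begin{theorem}\label{thm:reduction}
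There is an isomorphism of graded vector spaces
\[
 L(\fa,\omega)\simeq S(W_-)\otimes L\big(\fl,\omega+\tfrac12\tau_W\big).
\]
\end{theorem}

\begin{proof}
We use Lemmas \ref{lem:isotropic} and \ref{lem:heis}, which are proved below. Let $\fj\subset\fn$ be a graded ideal of $\fa$ with $\omega(\fj,\fj)=0$. Put $\fs=\fj^\perp\supset\fr$, $E=\fa/\fs$, and
\[
 \fa'=\fs/\fj,\qquad\fn'=(\fn\cap\fs)/\fj,\qquad\omega'=\omega+\tau_E .
\]
We first show that the theorem for $(\fa',\fn',\omega')$ implies the theorem for $(\fa,\fn,\omega)$. Let $\fr'$, $\fl'$, $W'$ be the data \eqref{eq:data} of the new triple.

By Lemma \ref{lem:tate}, $\tau_E(\fn\cap\fs,\fs)=0$, so $\fr'$ can be computed using $\omega$. If $s\in\fs$ is homogeneous and $\omega(s,\fn\cap\fj^\perp)=0$, then $\omega(s,\cdot)=\omega(y,\cdot)$ on $\fn$ for some $y\in\fj$, because $\fa$ is of finite type. Therefore $\fr'=(\fr+\fj)/\fj$. It follows that $\fl'=\fl$ and
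\[
 W'=\fs/(\fr+\fj)\ \oplus\ \big((\fs+\fn)/(\fr+\fn)\big)^* .
\]
The form $\omega$ gives a perfect pairing between $(\fr+\fj)/\fr$ and $(\fs+\fn)/\fs$. It is $\fr$-invariant, since $\omega(\fr,[\fj,\fn])=0$. In the Grothendieck group of graded $\fr$-modules of finite type we thus have
\begin{align*}
 [\fa/\fr]&=[E]+[\fs/(\fr+\fj)]+[((\fs+\fn)/\fs)^*],\\
 [(\fa/(\fr+\fn))^*]&=[(\fa/(\fs+\fn))^*]+[((\fs+\fn)/(\fr+\fn))^*].
\end{align*}
Adding these gives $[W]=[E]+[E^*]+[W']$. Hence $S(W_-)\simeq F(E)\otimes S(W'_-)$ and $\omega+\frac12\tau_W=\omega'+\frac12\tau_{W'}$ on $\fl$. Lemma \ref{lem:isotropic} now yields the implication.

If $\fn$ is not abelian, we take for $\fj$ the last nonzero term of its lower central series. Then $\fj\subset[\fn,\fn]$ and $[\fn,\fj]=0$, so $\omega(\fj,\fj)=0$ by the cocycle identity. The nilpotency class of $\fn'$ is smaller than that of $\fn$. By induction we may assume that $\fn$ is abelian.

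In that case the cocycle identity shows that $\fj=\fn\cap\fn^\perp$ is an ideal of $\fa$. For this choice $\fn'=\fn/\fj$, and $\omega'$ is nondegenerate on $\fn'$. It remains to treat an abelian ideal on which the cocycle is nondegenerate, and this is Lemma \ref{lem:heis}.
\end{proof}

\begin{lemma}\label{lem:isotropic}
Let $\fj$ be a graded ideal with $\omega(\fj,\fj)=0$, and put $\fs=\fj^\perp$ and $E=\fa/\fs$. With the action \eqref{eq:pi},
\[
 L(\fa,\omega)\simeq F(E)\otimes L(\fs/\fj,\omega+\tau_E).
\]
\end{lemma}

\begin{proof}
Let $N=L(\fs/\fj,\omega+\tau_E)$, with highest weight vector $v$. The vector $1\otimes v$ is killed by $\fa_+$ for reasons of height. For $a\in\fa_0$, the operator $\no{\xi_a}$ kills the vacuum, while $\sigma_a+\psi(a)$ acts on $1\otimes v$ through its constant term $a$. So $\fa_0$ kills $1\otimes v$ too. We have to prove irreducibility.

Let $N_1$ be a nonzero submodule of $F(E)\otimes N$, and let $\cB$ be the algebra of operators which preserve $N_1$. An operator lies in $\cB$ as soon as it agrees on each vector with some element of $\cB$.

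The ideal $\fj$ acts by zero on $N$. By \eqref{eq:ideal}, an element $y\in\fj$ therefore acts by the function
\[
 \pi(y)=-\omega(u,y)+(\text{monomials of length at least }2).
\]
Since $E=\fa/\fj^\perp$, the linear forms $\omega(u,y)$ exhaust $E^*$. Thus $\cB$ contains homogeneous functions $\varphi_i=x_i+(\text{longer monomials})$ for all $i$.

Let $f\in\cO$ be homogeneous and $n\in\N$. Only finitely many monomials of the degree of $f$ act nontrivially on the vectors of height at least $-n$. We remove these from $f$, in order of increasing length, by subtracting multiples of the corresponding monomials in the $\varphi_i$. So $f$ acts on these vectors as a polynomial in the $\varphi_i$, and we conclude that $\cO\subset\cB$.

For $f\in\cO$ and $a\in\fa$, Lemma \ref{lem:wick} shows that $f\pi(a)$ differs from $-\no{\xi_{fa}}+\sigma_{fa}$ by an element of $\cO$. Hence the latter operator lies in $\cB$. For $b\in\cO(\widehat\fa)$, the action of $-\no{\xi_b}+\sigma_b$ on a given vector depends on only finitely many terms of $b$, so this operator lies in $\cB$ as well. By \eqref{eq:bij}, $\cB$ contains every $\partial_i$ and every $1\otimes s$ with $s\in\fs$.

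Applying the $x_i$ and $\partial_i$ of positive height to a nonzero vector of $N_1$, we reach a nonzero vector in $1\otimes N$. As $N$ is irreducible, $N_1\supset1\otimes N$. Applying the remaining generators gives $N_1=F(E)\otimes N$.
\end{proof}

\begin{lemma}\label{lem:heis}
Theorem \ref{thm:reduction} holds if $\fn$ is abelian and $\omega$ is nondegenerate on $\fn$.
\end{lemma}

\begin{proof}
Here $\fa=\fr\oplus\fn$, $\fl=\fr$ and $W\simeq\fn$. The action of $\fr$ preserves the symplectic form $\omega$ on $\fn$. Let $S(\fn_-)$ be the Fock module of the Heisenberg algebra defined by this form. For $s\in\fr$, let $Q(s)$ be the normally ordered quadratic operator on it with $[Q(s),y]=[s,y]$ for all $y\in\fn$. It kills the vacuum if $s\in\fr_0\oplus\fr_+$.

The operator $[Q(s),Q(t)]-Q([s,t])$ commutes with $\fn$, so it is a scalar. For homogeneous $s,t$ this scalar vanishes unless their degrees are opposite and nonzero. Suppose that $\htt s=n>0$ and $\deg t=-\deg s$. Choose homogeneous bases $\{p_k\}$ of $\fn_+$ and $\{q_k\}$ of $\fn_-$ with $\omega(p_k,q_l)=\delta_{kl}$. The vector $Q(t)1$ is quadratic and $p_kQ(t)1=-[t,p_k]1$. By Euler's formula,
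\[
 Q(t)1=-\frac12\sum_{\htt p_k<n}q_k\,[t,p_k]\,1 .
\]
The scalar is therefore given by
\[
 Q(s)Q(t)1=-\frac12\sum_{\htt p_k<n}\omega([s,q_k],[t,p_k])=-\frac12\sum_{\htt p_k<n}\omega([s,[t,p_k]],q_k)=-\frac12\tau_\fn(s,t).
\]

It follows that $S(\fn_-)\otimes L(\fr,\omega+\frac12\tau_\fn)$ is an $\omega$-module, in which $\fn$ acts on the first factor and $s\in\fr$ acts by $Q(s)\otimes1+1\otimes s$. A submodule is stable under $\fn$, hence under $Q(s)\otimes1$, hence under $1\otimes s$. So this module is irreducible. The tensor product of the highest weight vectors is killed by $\fa_0\oplus\fa_+$.
\end{proof}

\section{Highest weight modules over current algebras}\label{s4}

\subsection{The character formula}

Let $\fg$ be a symmetrizable Kac-Moody algebra with Cartan subalgebra $\fh$, roots $\Delta=\Delta_+\cup\Delta_-$, simple roots $\alpha_i$ and invariant form $(\cdot\,,\cdot)$; see \cite{Kac}. We take for $\Gamma$ the root lattice with its usual height. For $\alpha\in\Gamma$ let $t_\alpha\in\fh$ be dual to $\alpha$, so that $[x,y]=(x,y)t_\alpha$ for $x\in\fg_\alpha$ and $y\in\fg_{-\alpha}$.

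For $\lambda\in(\fh\otimes A)^*$, let $L(\lambda)$ be the irreducible $\fg\otimes A$-module of highest weight $\lambda$. Its normalized character is $\chi(\lambda)=\ch L(\fg\otimes A,\omega_\lambda)$. Put $\lambda_\alpha(a)=\lambda(t_\alpha\otimes a)$, and let $I_\alpha$ be the largest ideal of $A$ killed by $\lambda_\alpha$. We have
\[
 \omega_\lambda(x\otimes a,y\otimes b)=(x,y)\,\lambda_\alpha(ab),\qquad x\in\fg_\alpha,\ y\in\fg_{-\alpha}.
\]

The component of degree $-\alpha_i$ of $L(\lambda)$ is isomorphic to $A/I_{\alpha_i}$. On the other hand, \eqref{eq:quot} applies to $\fg\otimes I$, where $I=\bigcap_iI_{\alpha_i}$. So the weight spaces of $L(\lambda)$ are finite-dimensional if and only if $\dim A/I<\infty$.

Assume that this is the case. Then $A/I=\prod_pA_p$ is a finite product of local algebras with maximal ideals $\fm_p$. Let $\lambda_{\alpha,p}$ be the restriction of $\lambda_\alpha$ to $A_p$, and define
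\begin{gather*}
 \Delta_p=\{\alpha\in\Delta;\ \lambda_{\alpha,p}(\fm_p)=0\},\qquad
 \fl_p=\fh\oplus\bigoplus_{\alpha\in\Delta_p}\fg_\alpha,\\
 d_p(\alpha)=\text{the rank of the form }(a,b)\mapsto\lambda_{\alpha,p}(ab)\text{ on }A_p .
\end{gather*}
Since $\lambda_{\alpha,p}$ is additive in $\alpha$, the space $\fl_p$ is a subalgebra of $\fg$.

\begin{theorem}\label{thm:character}
If $L(\lambda)$ has finite-dimensional weight spaces, then
\begin{equation}\label{eq:char}
 \chi(\lambda)=\prod_p\ \frac{\ch L(\fl_p,\omega_p)}{\prod_{\alpha\in\Delta_+\setminus\Delta_p}(1-e^{-\alpha})^{d_p(\alpha)\mult\alpha}}\,.
\end{equation}
Here $\omega_p$ is the graded cocycle on $\fl_p$ given, for $\beta\in\Delta_p\cap\Delta_+$, $x\in\fg_\beta$ and $y\in\fg_{-\beta}$, by
\begin{equation}\label{eq:omegap}
 \omega_p(x,y)=(x,y)\,\lambda_{\beta,p}(1)+\frac12\sum_{\substack{\alpha\in\Delta_+\setminus\Delta_p\\ \htt\alpha<\htt\beta}}d_p(\alpha)\,\tr\big(\ad(x)\ad(y)|_{\fg_\alpha}\big).
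\end{equation}
\end{theorem}

\begin{proof}
The module is a tensor product over $p$. So we may assume that $A=A_p$, and we drop the index $p$ from $\fm_p$, $d_p$ and $\lambda_{\alpha,p}$. We apply Theorem \ref{thm:reduction} to $\fa=\fg\otimes A$ and $\fn=\fg\otimes\fm$. Then
\[
 \fr=\fh\otimes A\oplus\bigoplus_{\alpha\in\Delta}\fg_\alpha\otimes J_\alpha,\qquad J_\alpha=\{a\in A;\ \lambda_\alpha(a\fm)=0\}.
\]
The ideal $J_\alpha$ equals $A$ for $\alpha\in\Delta_p$ and lies in $\fm$ otherwise. Therefore $\fl=\fl_p$ and $\fa/(\fr+\fn)=\fg/\fl_p$. The invariant form identifies the graded $\fl_p$-module $\fg/\fl_p$ with its dual.

For $\alpha\notin\Delta_p$, the form $\lambda_\alpha(ab)$ pairs $A/J_\alpha$ perfectly with $\fm/I_\alpha$. Hence $\dim A/J_\alpha=d(\alpha)-1$. The ideal $J_\alpha$ depends only on the restriction of $\lambda_\alpha$ to $\fm$, so it does not change when an element of $\Delta_p$ is added to $\alpha$. As a module over $\fl_p\otimes1\subset\fr$ we thus get
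\begin{equation}\label{eq:W}
 W\simeq\bigoplus_{\alpha\in\Delta\setminus\Delta_p}\fg_\alpha\otimes\C^{d(\alpha)},
\end{equation}
with the adjoint action on the first factors. Now $\ch S(W_-)$ is the inverse of the denominator in \eqref{eq:char}, and \eqref{eq:tate} shows that $\omega_\lambda+\frac12\tau_W$ is \eqref{eq:omegap}.
\end{proof}

\subsection{Semisimple and toroidal Lie algebras}

Choose $\lambda^p\in\fh^*$ with $\lambda^p(t_\alpha)=\lambda_{\alpha,p}(1)$ for all $\alpha\in\Gamma$.

\begin{corollary}\label{cor:finite}
Suppose that $\Delta_p$ is a finite set of real roots, so that $\fl_p$ is finite-dimensional and reductive. Then $L(\fl_p,\omega_p)$ is the irreducible $\fl_p$-module whose highest weight $\mu_p$ satisfies
\[
 \mu_p(\beta^\vee)=\lambda^p(\beta^\vee)+\frac12\sum_{\substack{\alpha\in\Delta_+\setminus\Delta_p\\ s_\beta\alpha\in\Delta_-}}d_p(\alpha)\,\alpha(\beta^\vee),\qquad\beta\in\Delta_p\cap\Delta_+ .
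\]
If $\dim\fg<\infty$, this applies to every $p$, and one may take
\[
 \mu_p=\lambda^p+\frac12\sum_{\alpha\in\Delta_+\setminus\Delta_p}d_p(\alpha)\,\alpha .
\]
\end{corollary}

\begin{proof}
By Whitehead's lemma, $\omega_p=\omega_{\mu_p}$ for some $\mu_p\in\fh^*$. Let $e,\beta^\vee,f$ be the $\mathfrak{sl}(2,\C)$-triple of $\beta$. The module \eqref{eq:W} is a direct sum of finite-dimensional $\beta$-strings. By Lemma \ref{lem:tate}, each string contributes to $\tau_W(e,f)$ the trace of $\beta^\vee$ on its positive part. If $\alpha$ and $s_\beta\alpha$ are both positive, their contributions cancel. The remaining positive roots are real and have multiplicity one. The last assertion is Lemma \ref{lem:tate}\,2) applied to $W$ itself.
\end{proof}

Now let $\mathring\fg$ be a finite-dimensional simple Lie algebra with Cartan subalgebra $\mathring\fh$ and root system $\mathring\Delta$. Let $\fg=\mathring\fg[t,t^{-1}]\oplus\C K\oplus\C D$ be its affinization, with minimal positive imaginary root $\delta$. Put $A=\C[t_1^{\pm1},\dots,t_N^{\pm1}]$ and $R=A[t,t^{-1}]$. The \emph{toroidal Lie algebra} is
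\[
 \mathfrak t=\mathring\fg\otimes R\ \oplus\ \Omega_R/\mathrm dR\ \oplus\ \C D,
\]
the universal central extension of $\mathring\fg\otimes R$ with the derivation $D=t\,\partial_t$ adjoined. It is graded by the root lattice of $\fg$.

Let $\fj\subset\Omega_R/\mathrm dR$ be the sum of $\Omega_A/\mathrm dA$ and of the components of nonzero degree. Then \eqref{eq:quot} applies to $\fj$ for every character of $\mathfrak t_0$, and $\mathfrak t/\fj=[\fg,\fg]\otimes A\oplus\C D$. This algebra has the same positive and negative parts as $\fg\otimes A$. So the irreducible highest weight $\mathfrak t$-modules have the normalized characters $\chi(\lambda)$. The condition $\dim A/I<\infty$ says that the functions $\lambda(h\otimes t_1^{n_1}\cdots t_N^{n_N})$, for $h\in\mathring\fh\oplus\C K$, are exponential-polynomial in $(n_1,\dots,n_N)$.

\begin{corollary}\label{cor:toroidal}
Every irreducible highest weight $\mathfrak t$-module with finite-dimensional weight spaces has the character \eqref{eq:char}, and each factor is of one of the following two kinds.
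\begin{enumerate}
\item[1)] If $\delta\notin\Delta_p$, then Corollary \ref{cor:finite} applies.
\item[2)] If $\delta\in\Delta_p$, let $\mathring\fl_p\subset\mathring\fg$ be the Levi subalgebra with the roots $\Delta_p\cap\mathring\Delta$. Then $L(\fl_p,\omega_p)$ is the irreducible highest weight module over the affinization of $\mathring\fl_p$ with highest weight and level
\begin{align*}
 \mu_p&=\lambda^p|_{\mathring\fh}+\frac12\sum_{\alpha\in\mathring\Delta_+\setminus\Delta_p}d_p(\alpha)\,\alpha,\\
 \kappa_p(h,h')&=\lambda^p(K)\,(h,h')+\sum_{\alpha\in\mathring\Delta_+\setminus\Delta_p}d_p(\alpha)\,\alpha(h)\alpha(h').
\end{align*}
Here the level $\kappa_p$ is an invariant form on $\mathring\fl_p$, given by its values on $h,h'\in\mathring\fh$.
\end{enumerate}
\end{corollary}

\begin{proof}
In the first case $\Delta_p$ contains no imaginary root, and it contains at most one root from each set $\alpha+\Z\delta$.

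In the second case $\fl_p=\mathring\fl_p[t,t^{-1}]\oplus\C K\oplus\C D$. By \eqref{eq:W} we have $W=\mathring W[t,t^{-1}]$, where $\mathring W$ is the sum of the spaces $\mathring\fg_\alpha\otimes\C^{d_p(\alpha)}$ over $\alpha\in\mathring\Delta\setminus\Delta_p$. Moreover, $W_+=\mathring W_+\oplus t\mathring W[t]$. Let $x,y\in\mathring\fl_p$ have opposite degrees and let $n\in\N$. In $\tau_W(xt^n,yt^{-n})$, each space $\mathring Wt^j$ with $0<j<n$ contributes $\tr_{\mathring W}(xy)$. The space $\mathring W$ contributes $\tr(xy|_{\mathring W_+})$, and $\mathring Wt^n$ contributes $\tr(yx|_{\mathring W_-})$. Hence
\[
 \tau_W(xt^n,yt^{-n})=n\tr_{\mathring W}(xy)+\tr([x,y]|_{\mathring W_+}).
\]
For $n=0$ the same formula follows from Lemma \ref{lem:tate}. Thus $\omega_p(xt^n,yt^{-n})=n\kappa_p(x,y)+\mu_p([x,y])$.
\end{proof}

The module in part 2) is a tensor product. Each simple ideal of $\mathring\fl_p$ contributes an irreducible highest weight module over an affine Kac-Moody algebra. The center contributes a Fock module of character $\prod_{n\in\N}(1-e^{-n\delta})^{-r}$, where $r$ is the rank of $\kappa_p$ on the center. The characters over reductive Lie algebras are known by \cite{BB}, \cite{BK}, \cite{So}, and those over affine algebras at noncritical level by \cite{KT}.

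\subsection{Infinite-dimensional weight spaces}

We return to a general $\fg$, and let $A\neq\C$ be a domain. For any $\lambda$, let $\Sigma$ be the set of simple roots $\alpha_i$ with $I_{\alpha_i}\neq0$. Let $\fp=\fl\oplus\fu$ be the standard parabolic subalgebra of $\fg$ associated with $\Sigma$. Let $V$ be the irreducible $\fl\otimes A$-module of highest weight $\lambda$, with $\fu\otimes A$ acting by zero.

\begin{theorem}\label{thm:domain}
We have $L(\lambda)\simeq U(\fg\otimes A)\otimes_{U(\fp\otimes A)}V$. In particular, the Verma module of highest weight $\lambda$ is irreducible if and only if no $\lambda_{\alpha_i}$ vanishes on a nonzero ideal of $A$.
\end{theorem}

\begin{proof}
Write $\fg=\bigoplus_k\fg^{(k)}$ for the $\Z$-grading which counts the simple roots outside $\Sigma$. Suppose that $w\neq0$ is a vector of degree $-k<0$ in the induced module which is killed by $\fu\otimes A$. It suffices to derive a contradiction, for then every nonzero submodule meets $V$.

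Let $n\geq1$ be the degree of $w$ in the Poincar\'e-Birkhoff-Witt filtration. We view its symbol as a nonzero symmetric tensor
\[
 P\in(\fg/\fp)^{\otimes n}\otimes A^{\otimes n}\otimes V .
\]
The ring $A^{\otimes n}$ is a domain. Fix $z\in A\setminus\C$, let $z_j$ be its copy in the $j$-th factor, and put $\Pi=\prod_{i<j}(z_i-z_j)\neq0$.

For $e\in\fu$ let $e^{(j)}$ denote its action on the $j$-th copy of $\fg/\fp$. Since $e\otimes z^m$ kills $w$, we have $\sum_jz_j^me^{(j)}P=0$ for all $m\geq0$. By Vandermonde's formula, $e^{(j)}P=0$ for every $j$. The $\fu$-invariants of $\fg/\fp$ are $\fg^{(-1)}$. Indeed, an invariant of degree less than $-1$ and of maximal height would commute with all the simple root vectors, contrary to \cite[Lemma 1.5]{Kac}. Hence $P$ involves only $\fg^{(-1)}$, and $k=n$.

Take root vectors $e_1,\dots,e_n\in\fg^{(1)}$. In the equation
\[
 (e_1\otimes a_1)\cdots(e_n\otimes a_n)\,w=0
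\]
we move the $e_j$ to the right. We obtain a sum of products of iterated brackets lying in $\fl\otimes A$, applied to vectors of $V$. Each term is a linear function of $a=a_1\otimes\dots\otimes a_n\in A^{\otimes n}$. If one bracket contains both $e_i$ and $e_j$, the term depends on $a_i$ and $a_j$ only through their product, so it vanishes on the ideal generated by $\Pi$. In each remaining term, every $e_j$ is bracketed with exactly one factor from $\fg^{(-1)}\otimes A$. These terms come from $P$, and each matching occurs once.

Let $I'\neq0$ be the intersection of the ideals $I_{\alpha_i}$ with $\alpha_i\in\Sigma$, and take $I'=A$ if $\Sigma$ is empty. By \eqref{eq:quot}, $\fl\otimes I'$ acts on $V$ by the scalars $\lambda$. Let $\alpha_{i_j}$ be the simple root outside $\Sigma$ which occurs in the root of $e_j$. Then $[e_j,f]\otimes b$ acts on $V$ as $(e_j,f)\lambda_{\alpha_{i_j}}(b)$, for all $f\in\fg^{(-1)}$ and $b\in I'$. Therefore
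\[
 (\lambda_{\alpha_{i_1}}\otimes\dots\otimes\lambda_{\alpha_{i_n}}\otimes\mathrm{id}_V)(a\,P_e)=0\qquad\text{for all }a\in\Pi\cdot(I')^{\otimes n},
\]
where $P_e\in A^{\otimes n}\otimes V$ is the contraction of $P$ with $e_1\otimes\dots\otimes e_n$. The forms $\lambda_{\alpha_{i_j}}(ab)$ are nondegenerate on $A$, and so is their tensor product on $A^{\otimes n}$. Thus $P_e$ is killed by a nonzero ideal, and $P_e=0$. As the $e_j$ were arbitrary, $P=0$, a contradiction.

If $\Sigma$ is empty, the induced module is the Verma module. If $\alpha_i\in\Sigma$, then $\fg_{-\alpha_i}\otimes I_{\alpha_i}$ produces singular vectors in the Verma module.
\end{proof}

For $A=\C[t,t^{-1}]$ every nonzero ideal has finite codimension, so Theorem \ref{thm:character} gives the character of $V$. The two theorems then describe $L(\lambda)$ for every $\lambda$. If also $\dim\fg<\infty$, Theorem \ref{thm:domain} decides the irreducibility of the imaginary Verma modules of zero central charge induced from one-dimensional modules. The case where $\lambda$ vanishes on $\fh\otimes t^n$ for all $n\neq0$ is due to Futorny \cite{Fut}, and analogues for the Virasoro algebra are in \cite{GLZ} and \cite{Sav}. For nonzero central charge see \cite{FK} and \cite{FT}.

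\subsection{Currents of $\widehat{\mathfrak{sl}}(2,\C)$ and of the Virasoro algebra}

We now write out one factor of the character in the two smallest infinite-dimensional cases. So let $A$ be finite-dimensional and local, with maximal ideal $\fm$.

Let $\fg=\widehat{\mathfrak{sl}}(2,\C)$. If $\Delta_p=\Delta$, then $\chi(\lambda)$ is the normalized character of an irreducible $\fg$-module. If $\Delta_p$ is empty, then $\chi(\lambda)=\prod_{\alpha\in\Delta_+}(1-e^{-\alpha})^{-d_p(\alpha)}$. Otherwise $\Delta_p$ consists of the roots on a line. The restrictions to $\fm$ of the $\lambda_\alpha$ with $\alpha\notin\Delta_p$ are then proportional, so $d_p(\alpha)$ has a constant value $d$. Let $\rho$ be the Weyl vector of $\fg$.

\begin{corollary}
\begin{enumerate}
\item[1)] Let $\Delta_p=\{\pm\beta\}$ with $\beta$ real and positive, and put $r=\lambda(\beta^\vee\otimes1)+d\,(\rho(\beta^\vee)-1)+1$. If $r\in\N$, then
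\[
 \chi(\lambda)=\frac{1-e^{-r\beta}}{1-e^{-\beta}}\prod_{\alpha\in\Delta_+\setminus\{\beta\}}(1-e^{-\alpha})^{-d}.
\]
If $r\notin\N$, the factor $1-e^{-r\beta}$ is omitted.
\item[2)] Let $\Delta_p$ be the set of imaginary roots. Then
\[
 \chi(\lambda)=\prod_{n\in\N}(1-e^{-n\delta})^{-\varepsilon}\prod_{\alpha\in\Delta_+^{\mathrm{re}}}(1-e^{-\alpha})^{-d},
\]
where $\varepsilon=0$ if $\lambda(K\otimes1)=-2d$, and $\varepsilon=1$ otherwise.
\end{enumerate}
\end{corollary}

\begin{proof}
The positive roots made negative by $s_\beta$ add up to $\rho(\beta^\vee)\beta$. Hence Corollary \ref{cor:finite} gives $\mu_p(\beta^\vee)=r-1$, which proves 1). In 2), Corollary \ref{cor:toroidal} gives $\kappa_p(h,h)=2\lambda(K\otimes1)+4d$ for the coroot $h$ of $\mathfrak{sl}(2,\C)$.
\end{proof}

Finally, let $\mathrm{Vir}$ be the Virasoro algebra, with
\[
 [L_m,L_n]=(m-n)L_{m+n}+\tfrac{1}{12}(m^3-m)\delta_{m,-n}C
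\]
and $\deg L_n=n$. We write $q=e^{-1}$. For a highest weight $\lambda$ of $\mathrm{Vir}\otimes A$ put $\lambda_n(a)=\lambda([L_n,L_{-n}]\otimes a)$, and let $d(n)$ be the rank of the form $\lambda_n(ab)$. If all the $\lambda_n$ vanish on $\fm$, the module is an irreducible $\mathrm{Vir}$-module, whose character is known \cite{FeFu}. Otherwise at most one $\lambda_n$ with $n\in\N$ vanishes on $\fm$.

\begin{theorem}\label{thm:vir}
If no $\lambda_n$ with $n\in\N$ vanishes on $\fm$, then $\chi(\lambda)=\prod_{n\in\N}(1-q^n)^{-d(n)}$. Suppose that exactly one of them, $\lambda_\ell$, vanishes on $\fm$. Then $d(n)$ has a constant value $d$ for $n\in\N\setminus\{\ell\}$. If
\begin{equation}\label{eq:vir}
 \lambda(L_0\otimes1)+\frac{\ell^2-1}{24}\,\lambda(C\otimes1)=\frac{d\,(\ell-1)(13\ell+1)}{24}-\frac{(r-1)\ell}{2}
\end{equation}
for some $r\in\N$, then
\[
 \chi(\lambda)=\frac{1-q^{r\ell}}{1-q^\ell}\prod_{n\in\N\setminus\{\ell\}}(1-q^n)^{-d}.
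\]
If there is no such $r$, the factor $1-q^{r\ell}$ is omitted.
\end{theorem}

\begin{proof}
We apply Theorem \ref{thm:reduction} with $\fn=\mathrm{Vir}\otimes\fm$. As in the proof of Theorem \ref{thm:character}, $\dim W_{\pm n}=d(n)$ if $\lambda_n(\fm)\neq0$, and $W_{\pm n}=0$ otherwise. In the first case $\fl=\C L_0\oplus\C C$, and we are done.

In the second case $\fl$ is spanned by $L_{\pm\ell}$, $L_0$ and $C$. On $\fm$ we have $\lambda_n=\frac1{12}n(n^2-\ell^2)\lambda(C\otimes\cdot\,)$. So the ideals $\{a;\ \lambda_n(a\fm)=0\}$ coincide for all $n\neq0,\pm\ell$, and $d(n)$ is constant. Since $[L_\ell,[L_{-\ell},L_n]]=-(\ell+n)(2\ell-n)L_n$, we obtain
\[
 \tau_W(L_\ell,L_{-\ell})=-d\sum_{n=1}^{\ell-1}(\ell+n)(2\ell-n)=-\frac{d\,\ell(\ell-1)(13\ell+1)}{6}.
\]
Put $\mu=\lambda_\ell(1)+\frac12\tau_W(L_\ell,L_{-\ell})$. The highest weight vector $v$ of $L(\fl,\omega_\lambda+\frac12\tau_W)$ satisfies
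\[
 L_\ell L_{-\ell}^rv=r\big(\mu+\ell^2(r-1)\big)L_{-\ell}^{r-1}v .
\]
This module has dimension $r$ if $\mu=-\ell^2(r-1)$ with $r\in\N$, which is \eqref{eq:vir}. Otherwise it is a Verma module.
\end{proof}

For $A=\C[t]/(t^2)$ we have $d=2$, and Theorem \ref{thm:vir} recovers the characters found for the Lie algebra $W(2,2)$ in \cite{Rad} and \cite{JZ}.

\end{document}
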